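# A Short Proof of the Worst-Case Optimal Covering of Rectangles by Disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fekete, Gupta, Keldenich, Scheffer and Shah determined the smallest number $A^*(\lambda)$ such that every finite collection of disks of total area at least $A^*(\lambda)$ can cover a $\lambda\times1$ rectangle. For the unit square it is $195\pi/256$. Their proof uses several dozen covering routines and an interval arithmetic computation on more than $2^{46}$ boxes. We give a short, self-contained proof of the full theorem that needs no computer. It is a single induction with three cases, determined by the sizes of the second and third largest disks.

**Keywords:** disk covering, critical density, tight worst-case bound, elementary proof

## 1 Introduction

How much total area guarantees that a collection of disks, whatever their sizes, can be arranged to cover a given rectangle? Fekete, Gupta, Keldenich, Scheffer and Shah [3] answered this for every aspect ratio. Their answer is a simple formula, and its extremal examples consist of just two or three disks. The proof that no other collection is worse, however, depends on a massive computation. In this paper we replace it by an argument that can be checked by hand.

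### 1.1 Related Work

Coverings by *equal* disks are understood only for small numbers of disks. Heppes and Melissen [6] treated rectangles and at most five disks, and G. Fejes Tóth [2] treated a circular container and eight to ten disks.

Area conditions for covering by *unequal* pieces go back to Moon and Moser [8], who arranged squares in layers sorted by size. Januszewski [7] proved that squares of total area 2 can cover the unit square if rotations are allowed. Dumitrescu and Jiang [1] studied covering a disk by smaller disks.

The closest work is [3]. Its induction runs simultaneously over the main theorem and two auxiliary results for disks of bounded size. The main theorem and one of the auxiliary results are verified by interval arithmetic on a GPU, in parameter spaces of dimension five and eight. The neighborhoods of the extremal configurations are then analyzed manually, using bounds supplied by the program. The same authors also considered triangular containers [4], and interval arithmetic was used for the related problem of packing squares into a disk [5]. We know of no earlier computer-free proof of the rectangle theorem.

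### 1.2 Our Contribution

We prove both directions of the main theorem of [3] for all $\lambda\ge1$, without using any result from the literature. The only numerical work consists of comparisons between explicit constants, which are given in the text.

Several ingredients come from [3]: the extremal examples, recursion on rectangles, Greedy Splitting, strips covered by one or two large disks, rows of similar disks ("wall building"), and the three-disk arrangement that leaves a single pocket. The simplification has three sources.

1. We strengthen the induction hypothesis so that the more complicated branch of the formula matters only when there are three large disks.
2. We accept a strip whenever its cost is at most the resulting decrease of the bound being proved. Recursion then never requires the largest disk to be small, and the auxiliary results of [3] become unnecessary.
3. Near the three-disk worst case, one monotonicity argument shows that the remaining disks have twice the weight that the largest disk lacks. This is enough to finish with crude estimates.

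## 2 Preliminaries

A *collection* $D$ is a finite multiset of closed disks. It *covers* a region if its disks can be placed so that their union contains the region.

The *weight* of a disk is its **squared diameter**, which is four times the weight used in [3]. Thus a disk of weight $w$ covers an $s\times t$ rectangle if $s^2+t^2\le w$, and it cannot contain two points whose squared distance exceeds $w$. We number the disks so that their weights are $w_1\ge\dots\ge w_n>0$, and set $w_i=0$ for $i>n$. The total weight is $W(D)$, and the total area is $A(D)=\frac\pi4W(D)$.

*Greedy Splitting* divides a collection into two parts by adding each disk in turn to the currently lighter part. The weights of the parts never differ by more than the largest weight in the collection.

For $s,t>0$ let
$$\omega(s,t)=\frac{s^2}{4}+\frac{5t^2}{8}+\frac{9t^4}{64s^2}.$$
Expanding the squares shows that
$$\omega(s,t)=x_*^2+\frac{t^2}{4}=y_*^2+t^2,\qquad\text{where } x_*=\frac s2+\frac{3t^2}{8s},\quad y_*=\frac s2-\frac{3t^2}{8s}.\tag{1}$$
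Note that $x_*+y_*=s$.

## 3 High-Level Description

**Theorem 1** (Fekete, Gupta, Keldenich, Scheffer and Shah [3]). *Let $\mathcal R$ be a $\lambda\times1$ rectangle with $\lambda\ge1$. Let $\lambda_2=\sqrt{\sqrt7/2-1/4}=1.0357\ldots$ and*
$$A^*(\lambda)=\begin{cases}3\pi\left(\dfrac{\lambda^2}{16}+\dfrac5{32}+\dfrac9{256\lambda^2}\right)&\text{if }\lambda<\lambda_2,\\[2mm] \pi\,\dfrac{\lambda^2+2}{4}&\text{otherwise.}\end{cases}$$

1. *For every $0<a<A^*(\lambda)$, some collection of total area $a$ does not cover $\mathcal R$.*
2. *Every collection of total area at least $A^*(\lambda)$ covers $\mathcal R$.*

The difference
$$3\omega(\lambda,1)-(\lambda^2+2)=\frac{27}{64\lambda^2}-\frac{\lambda^2}{4}-\frac18$$
is decreasing in $\lambda$. It equals $3/64$ at $\lambda=1$ and vanishes at $\lambda_2$. Consequently
$$\tfrac4\pi A^*(\lambda)=\max\{\lambda^2+2,\;3\omega(\lambda,1)\},\tag{2}$$
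and by homogeneity,
$$3\omega(s,t)\le s^2+2.05\,t^2\ \text{ if } s\ge t,\qquad 3\omega(s,t)\le s^2+2t^2\ \text{ if } s\ge\lambda_2t.\tag{3}$$

### 3.1 Proof Components

By (2), the first part of Theorem 1 follows from the next lemma.

**Lemma 2.** *Let $\mathcal R$ be a $\lambda\times1$ rectangle with $\lambda\ge1$, and let $0<c<1$.*

1. *Two disks of weights $c(\lambda^2+1)$ and $c$ do not cover $\mathcal R$.*
2. *If $\lambda<\lambda_2$, then three disks of weight $c\,\omega(\lambda,1)$ do not cover $\mathcal R$.*

The second part follows from (2) and alternative (i) of the next statement. Alternative (ii) is added to make the induction work.

**Proposition 3.** *Let $s\ge t>0$, and let $D$ be a collection with $W(D)\ge s^2+2t^2$. Suppose that*
$$\text{(i) }\ W(D)\ge3\omega(s,t)\qquad\text{or}\qquad\text{(ii) }\ w_3\le s^2/2.$$
*Then $D$ covers an $s\times t$ rectangle.*

The last component lets us arrange disks of comparable size in a row.

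**Lemma 4.** *Let $\ell>0$ and $\gamma\ge7\ell/3$. Let $S$ be a nonempty collection of total weight $U$ in which every diameter $z$ satisfies*
$$1.15\,\ell z\le U\le\tfrac67\gamma z.$$
*Then $S$ covers an $\ell\times(U/\gamma)$ rectangle.*

### 3.2 Proof Overview

We consider a counterexample to Proposition 3 with as few disks as possible, scaled so that the shorter side is 1. No set of its disks can cover a strip cheaply, since the other disks would then cover the rest by minimality. Strips covered by one disk give an upper bound on $w_1$. Three cases remain.

- **$w_2<2/5$.** No size class contains enough disks for a row. Summing a geometric series shows that the total weight is too small.
- **$w_2\ge2/5$ and $w_3\le1/2$.** The two largest disks leave only a thin strip, which we cover in two pieces.
- **$w_3>1/2$.** The three largest disks cover everything except one small rectangle, which the other disks can cover.

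## 4 Proof Details

### 4.1 Proof of Lemma 2

In the first claim, the larger disk cannot contain opposite corners, so it contains at most two corners. The smaller disk contains at most one. Hence some corner is uncovered.

For the second claim, suppose that the three disks cover $\mathcal R$. One of them contains two corners. These are adjacent, because $\omega(\lambda,1)<\lambda^2+1$ by (1). Choose coordinates so that $\mathcal R=[0,s]\times[0,t]$ with $\{s,t\}=\{\lambda,1\}$, and the two corners are $(0,0)$ and $(0,t)$. Since
$$\omega(1,\lambda)-\omega(\lambda,1)=\tfrac38(\lambda^2-1)+\tfrac9{64}(\lambda^4-\lambda^{-2})\ge0,$$
all three weights are less than $\omega(s,t)$. Call two points *far* if their squared distance is at least $\omega(s,t)$. No disk contains two far points.

We have $3/4\le s^2/t^2\le3/2$, so the numbers in (1) satisfy $0\le y_*\le s/4$ and $x_*\le s$. Consider the five points
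$$(y_*,0),\quad(s,t/2),\quad(y_*,t),\quad(s/2,0),\quad(s,t).$$
By (1), each is far from $(0,0)$ or from $(0,t)$, so none lies in the first disk. The squared distances between cyclically consecutive points are
$$x_*^2+\tfrac{t^2}4,\quad x_*^2+\tfrac{t^2}4,\quad(\tfrac s2-y_*)^2+t^2,\quad\tfrac{s^2}4+t^2,\quad x_*^2+t^2.$$
Thus consecutive points are far. A cycle of length five has no proper 2-coloring, so the other two disks cannot contain all five points. ∎

### 4.2 Proof of Lemma 4

The function $\varphi(\sigma)=\sigma^2/\gamma^2+\ell^2/\sigma^2$ is convex for $\sigma>0$. Since $\ell/\gamma\le3/7$,
$$\varphi(1.15\,\ell)\le\left(\frac{3.45}{7}\right)^2+\frac1{1.15^2}<0.243+0.757=1,\qquad\varphi\left(\tfrac67\gamma\right)\le\frac{36}{49}+\frac14<1.$$
So every diameter $z$ in $S$ satisfies $\varphi(U/z)\le1$, that is,
$$(U/\gamma)^2+(\ell z^2/U)^2\le z^2.$$
The corresponding disk therefore covers a rectangle of height $U/\gamma$ and length $\ell z^2/U$. These lengths add up to $\ell$. ∎

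### 4.3 Proof of Proposition 3

Suppose that the proposition is false. Among all counterexamples, for all rectangles, choose one whose collection $D$ has the fewest disks. Scale it so that the rectangle is $\mathcal R=[0,\lambda]\times[0,1]$ with $\lambda\ge1$. Then $W(D)\ge\lambda^2+2$. Set
$$\beta=\begin{cases}0&\text{if }w_3\le1/2,\\0.05&\text{if }w_3>1/2.\end{cases}$$

Every proper subcollection $D'$ of $D$ obeys the following rules.

- **(R1)** For any $s,t>0$, if $W(D')\ge s^2+2.05\,t^2$, then $D'$ covers an $s\times t$ rectangle.
- **(R2)** For any $y>0$, if $W(D')\ge1+y^2+(1+\beta)\min\{y^2,1\}$, then $D'$ covers a $y\times1$ rectangle. If $y\le0.96$, this also holds with $\beta$ replaced by $0$.
- **(R3)** If $w_3\le1/2$, $0<h<1$ and $W(D')\ge\lambda^2+2(1-h)^2$, then $D'$ covers a $\lambda\times(1-h)$ rectangle.

Indeed, Proposition 3 holds for $D'$ by minimality. By (3), alternative (i) shows that weight $s^2+t^2+1.05\min\{s^2,t^2\}$ suffices for any $s\times t$ rectangle. This gives (R1), and (R2) for $\beta=0.05$. The last sentence of (R2) follows from the second inequality in (3), because $1/0.96>\lambda_2$. If $w_3\le1/2$, then alternative (ii) applies to $D'$ and every rectangle whose longer side is at least 1. This gives (R3), and (R2) for $\beta=0$.

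#### 4.3.1 Covering Using the Largest Disk

**Lemma 5.** *We have $w_1<1.28$. If $w_3\le1/2$, then $w_1<5/4$ and $w_1<1+\lambda^2/9$.*

*Proof.* We may assume $w_1=1+x^2$ with $x>0$. The largest disk covers an $x\times1$ strip at one end of $\mathcal R$. As $D$ is a counterexample, $y=\lambda-x$ is positive and the other disks do not cover a $y\times1$ rectangle. Their weight is at least $\lambda^2+1-x^2=1+y^2+2xy$, so (R2) yields
$$2xy<(1+\beta)\min\{y^2,1\}\le(1+\beta)y.$$
Hence $x<(1+\beta)/2$, which proves the bounds $1.28$ and $5/4$. If $\beta=0$, we also obtain $2xy<y^2$. Then $2x<y$, and so $x<\lambda/3$. ∎

#### 4.3.2 Handling Small Disks

**Lemma 6.** *We have $w_2\ge2/5$.*

*Proof.* Suppose that $w_2<2/5$. Then $\beta=0$, and all disks except possibly the largest have diameter less than $0.633$. We use the following parameters, all of which satisfy $\gamma\ge7\ell/3$.

| Setting | Range | $\ell$ | $\gamma$ | $\frac67\gamma$ | $U_0$ |
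|---|---|---|---|---|---|
| I | $\lambda\ge4/3$ | $1$ | $7/3$ | $2$ | $7/3$ |
| II | $\lambda<4/3$ | $\lambda$ | $28/9$ | $8/3$ | $112/81$ |
| III | $\lambda<4/3$ | $\lambda$ | $7/2$ | $3$ | $7/8$ |

**Step 1: There is no cheap strip.** *In each setting, no nonempty $S\subseteq D$ of weight $U\le U_0$ covers an $\ell\times h$ rectangle with $h=U/\gamma$.*

Suppose that $S$ does, and place this strip along a side of $\mathcal R$ of length $\ell$. We show that $D\setminus S$ covers the rest.

In Setting I we have $h\le1$, and the remaining width is $y=\lambda-h\ge1/3$. By (R2), it suffices to show that $\lambda^2+1-y^2-\min\{y^2,1\}\ge7h/3$. If $y\ge1$, the left side is $(\lambda+y)h\ge7h/3$. If $y<1$, it is
$$(\lambda+1)(\lambda-1)+2(1+y)(1-y)\ge\tfrac73(\lambda-1)+\tfrac73(1-y)=\tfrac73h.$$

In Settings II and III we have $h\le4/9$ and $h\le1/4$, respectively. In both, $U=\gamma h\le(4-2h)h=2-2(1-h)^2$, so (R3) applies.

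**Step 2: Size classes are light.** *Let $0<e<d<1$ satisfy*
$$\text{(a) }\ 1.15\,\ell d+e^2\le\tfrac67\gamma e,\qquad\text{(b) }\ 1.15\,\ell d+d^2\le U_0.$$
*Then the disks with diameters in $(e,d]$ have total weight less than $1.15\,\ell d$.*

Otherwise, choose among these disks an inclusion-minimal collection $S$ of weight $U\ge1.15\,\ell d$. For every diameter $z$ in $S$,
$$1.15\,\ell z\le U<1.15\,\ell d+z^2\le\tfrac67\gamma z.$$
The last inequality follows from (a), because $\frac67\gamma z-z^2$ is increasing on $[0,1]$. Moreover, $U\le U_0$ by (b). Lemma 4 now contradicts Step 1.

**Step 3: Summation.** We partition $(0,0.633]$ into the classes below, where $j=0,1,2,\dots$. In Settings II and III we use $1.15\,\ell<1.534$. For the geometric classes, condition (a) is divided by $d$.

| Setting | Class $(e,d]$ | Condition (a) | Left side of (b) |
|---|---|---|---|
| I | $(0.48,\,0.633]$ | $0.728+0.2304\le0.96$ | $<2$ |
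| I | $(0.7d,\,d]$, $d=0.48\cdot0.7^j$ | $1.15+0.49d\le1.4$ | $<2$ |
| II | $(0.44,\,0.633]$ | $0.972+0.1936\le1.17$ | $<1.38$ |
| III | $(0.56d,\,d]$, $d=0.44\cdot0.56^j$ | $1.534+0.3136d\le1.68$ | $<0.87$ |

If $\lambda\ge4/3$, the first two rows give
$$W(D)-w_1\le1.15\left(0.633+\frac{0.48}{1-0.7}\right)<2.57<1+\frac89\lambda^2.$$
If $\lambda<4/3$, the last two rows and the AM–GM inequality give
$$W(D)-w_1\le1.15\,\lambda\left(0.633+\frac{0.44}{1-0.56}\right)<1.88\,\lambda<\frac{4\sqrt2}{3}\lambda\le1+\frac89\lambda^2.$$
Since $w_1<1+\lambda^2/9$ by Lemma 5, we get $W(D)<\lambda^2+2$ in either case. This is a contradiction. ∎

#### 4.3.3 Covering a Strip with Two Disks

Choose a pair of disks with weights
$$(u,v)=\begin{cases}(w_1,w_2)&\text{if }w_3\le1/2,\\(w_2,w_3)&\text{if }w_3>1/2.\end{cases}$$
Put $\delta=u-v\ge0$. By Lemmas 5 and 6, we have $v\ge0.4$ and $\delta<0.85$ in the first case, and $v>0.5$ and $\delta<0.78$ in the second. Define $x>0$ by
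$$u=x^2+\left(\frac{1+\delta}2\right)^2,\qquad v=x^2+\left(\frac{1-\delta}2\right)^2;\tag{4}$$
the two equations are equivalent. Placed one above the other, the two disks cover $[0,x]\times[0,1]$. Hence $y=\lambda-x$ is positive.

Let $q=\sqrt{(1-\delta^2)/2}$. Squaring shows that
$$q\ge1-\delta\ \text{ if }\delta\ge\tfrac13,\qquad q>\tfrac23\ \text{ if }\delta<\tfrac13.\tag{5}$$

The next lemma says that the pair leaves only a narrow part of $\mathcal R$.

**Lemma 7.** *We have $x-y>q$.*

*Proof.* Let $p=\sqrt{q^2-\beta}$. The bounds on $\delta$ give $p>0.37$. We first show that
$$x+p\ge1.\tag{6}$$
Let $\tau=0.4$ if $\beta=0$, and $\tau=0.5$ otherwise. By (4),
$$x+p\ge\sqrt{\tau-(1-\delta)^2/4}+\sqrt{(1-\delta^2)/2-\beta}.$$
The right side is concave in $\delta$, so it suffices to check the ends of its range.

- If $\beta=0$, its value at $\delta=0$ is $\sqrt{0.15}+\sqrt{0.5}>1$. Its value at $\delta=0.85$ is $\sqrt{0.394375}+\sqrt{0.13875}>0.6279+0.3724>1$.
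- If $\beta=0.05$, its value at $\delta=0$ is $0.5+\sqrt{0.45}>1$. Its value at $\delta=0.78$ is $\sqrt{0.4879}+\sqrt{0.1458}>0.69+0.38>1$.

This proves (6).

Since $u+v=2x^2+1-q^2$, the disks outside the pair have total weight at least
$$\lambda^2+2-u-v=1+y^2+(2xy-x^2+q^2).$$
They do not cover a $y\times1$ rectangle. With $m=\min\{y,1\}$, rule (R2) therefore gives
$$2xm-x^2+q^2<(1+\beta)m^2\le m^2+\beta,$$
that is, $|x-m|>p$. By (6) we have $m-x\le1-x\le p$, so $x-m>p$.

Now $x^2\le u-1/4<1.03$, so $m<1.02-0.37=0.65$. Thus $m=y<x$, and (R2) holds with $\beta$ replaced by $0$. Repeating the calculation with $\beta=0$ gives $x-y>q$. ∎

#### 4.3.4 Covering Using the Two Largest Disks

**Lemma 8.** *We have $w_3>1/2$.*

*Proof.* Suppose that $w_3\le1/2$, so the pair consists of the two largest disks. Lemma 7 gives $2x>\lambda+q$. By (4) and Lemma 5,
$$(\lambda+q)^2+(1+\delta)^2<4w_1<4+\tfrac49\lambda^2.$$
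As $\lambda\ge1$, this implies $\frac59+2q+q^2+(1+\delta)^2<4$. If $\delta\ge1/3$, then by (5) the left side would be at least
$$\tfrac59+4-2\delta(1-\delta)\ge\tfrac59+\tfrac72>4.$$
Hence $\delta<1/3$ and $q>2/3$, so $2y<\lambda-2/3$. Also $x^2\le w_1-1/4<1$, which gives $\lambda<2x<2$.

Let $V=W(D)-w_1-w_2$. Lemma 5 gives $V>7\lambda^2/9$. The quadratic
$$\tfrac79\lambda^2-\tfrac58-1.025\left(\lambda-\tfrac23\right)^2$$
is concave, and it is positive at $\lambda=1$ and at $\lambda=2$. Therefore $V>\frac58+4.1\,y^2$.

Apply Greedy Splitting to the disks outside the pair. The two parts have weights $(V\pm\Delta)/2$ with $0\le\Delta\le w_3\le1/2$. Since $\frac58\ge(1+\Delta^2)/2$,
$$\frac{V\pm\Delta}{2}\ge\left(\frac{1\pm\Delta}{2}\right)^2+2.05\,y^2.$$
By (R1), the parts cover rectangles of width $y$ and heights $(1\pm\Delta)/2$. Together they cover $[x,\lambda]\times[0,1]$, a contradiction. ∎

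#### 4.3.5 Covering Using the Three Largest Disks

We now know that $w_3>1/2$, so disks 2 and 3 form the pair and cover $[0,x]\times[0,1]$. Disk 1 cannot cover the remaining $y\times1$ strip, so its *deficit*
$$\eta=1+y^2-w_1$$
is positive. Let $D'$ consist of all disks except the three largest.

**Lemma 9.** *We have $5/6<x<0.9$, $\ y<0.23$, $\ \eta<1/12$ and $W(D')\ge2\eta$.*

*Proof.* From $w_2\le w_1=1+y^2-\eta$ and (4) we get
$$\lambda(x-y)+\eta\le1-\frac{(1+\delta)^2}{4}\le\frac34.\tag{7}$$
If $\delta\ge1/3$, then (5), Lemma 7 and (7) give $1-\delta<1-(1+\delta)^2/4$. This means $(1-\delta)^2<0$, which is absurd. Hence $\delta<1/3$ and $x-y>q>2/3$.

Now (7) gives $\eta<1/12$ and $\lambda<9/8$. As $x+y=\lambda$, it follows that $x>5/6$ and $y<11/48<0.23$.

Let $x_*,y_*$ be the numbers in (1) for $(s,t)=(\lambda,1)$. They satisfy $x_*+y_*=\lambda$ and $\lambda(x_*-y_*)=3/4$, so (7) implies $x<x_*$. For $1\le\lambda<9/8$ we have $x_*=\frac\lambda2+\frac3{8\lambda}<0.9$.

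Next, $w_3\ge x^2>25/36>81/128>\lambda^2/2$. Thus $D$ violates alternative (ii) of Proposition 3 and must satisfy (i). By (1),
$$W(D)\ge3\omega(\lambda,1)=2(1+y_*^2)+x_*^2+\tfrac14.$$
On the other hand,
$$w_1+w_2+w_3\le2w_1+w_3\le2(1+y^2-\eta)+x^2+\tfrac14.$$
Subtracting yields
$$W(D')\ge2\eta+(x_*^2+2y_*^2)-(x^2+2y^2).$$
The function $\xi\mapsto\xi^2+2(\lambda-\xi)^2$ is increasing for $\xi\ge2\lambda/3$, and $2\lambda/3<3/4<x<x_*$. Hence $W(D')\ge2\eta$. ∎

**Lemma 10.** *The collection $D$ covers $\mathcal R$.*

*Proof.* We distinguish two cases by the size of the deficit.

**Large deficit: $\eta\ge0.52\,y^2$.** Since $(1-0.6\eta)^2\le1-\eta$, disk 1 covers a $y\times(1-0.6\eta)$ rectangle. Place it next to the strip covered by disks 2 and 3. A $y\times0.6\eta$ rectangle remains. Using $\eta<1/12$, we find
$$y^2+2.05\,(0.6\eta)^2<1.924\,\eta+0.062\,\eta<2\eta,$$
so $D'$ covers this rectangle by (R1).

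**Small deficit: $\eta<0.52\,y^2$.** Here $w_1=1+y'^2$, where $y'=\sqrt{y^2-\eta}>0.69\,y$. Put $k=y-y'>0$. Then
$$k<0.31\,y<0.072<0.09\,x,\qquad k^2=\eta\,\frac{y-y'}{y+y'}<\frac{0.31}{1.69}\,\eta<0.184\,\eta.\tag{8}$$
Let $\theta=2.5\,xk<0.162$ and $H=\frac{1-\delta}2+\theta<\frac23$. We assign the following rectangles:

- to disk 1, the rectangle $[x+k,\lambda]\times[0,1]$, which has width $y'$;
- to disk 2, the rectangle $[0,x+k]\times[H,1]$;
- to disk 3, the rectangle $[0,x-1.6k]\times[0,H]$.

Disk 1 is the circumscribed disk of its rectangle. By (4), the other two squared diagonals are
$$w_2+k(2x+k)-\theta(1+\delta-\theta)\qquad\text{and}\qquad w_3-1.6k(2x-1.6k)+\theta(1-\delta+\theta).$$
They are at most $w_2$ and $w_3$, respectively, because $\theta<0.162$ and $k<0.09\,x$ give
$$\theta(1-\theta)>2.09\,xk>k(2x+k),\qquad\theta(1+\theta)<2.91\,xk<1.6k(2x-1.6k).$$

Put $g=2.6k<0.19$. Every point of $\mathcal R$ outside the three rectangles has the form $(x+k-\xi,\zeta)$ with $0\le\xi\le g$ and $0\le\zeta\le H$. Disk 1 has center $(x+k+y'/2,\,1/2)$ and squared radius $(1+y'^2)/4$. It therefore contains such a point exactly when
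$$\xi(\xi+y')\le\zeta(1-\zeta).$$
This holds whenever $g/2\le\zeta\le H$, since then
$$\xi(\xi+y')\le g(g+y')<0.42\,g<\tfrac g2\left(1-\tfrac g2\right)\le\zeta(1-\zeta).$$
So the uncovered pocket lies in a $g\times(g/2)$ rectangle. By (8),
$$g^2+2.05\,(g/2)^2<10.3\,k^2<2\eta,$$
and $D'$ covers the pocket by (R1). ∎

#### 4.3.6 Concluding the Proof

Lemma 10 contradicts the choice of $D$, which proves Proposition 3. Together with Lemma 2 and (2), this proves Theorem 1. ∎

## 5 Conclusion

The critical covering area of rectangles can be established by an elementary induction. Alternative (ii) of Proposition 3 also gives slightly more than Theorem 1: for every $\lambda\ge1$, total area $\pi(\lambda^2+2)/4$ suffices unless there are three disks of radius greater than $\lambda/\sqrt8$.

Our proof bypasses the auxiliary bound for uniformly small disks in [3, Lemma 4] and does not reprove it. It would be interesting to know whether rows as in Lemma 4 above give a short proof of that bound too, and whether the method extends to containers other than rectangles.

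## References

[1] A. Dumitrescu and M. Jiang. Covering a disk by disks. *Beiträge zur Algebra und Geometrie* 51(1):91–109, 2010.

[2] G. Fejes Tóth. Thinnest covering of a circle by eight, nine, or ten congruent circles. In *Combinatorial and Computational Geometry*, MSRI Publications 52, 2005.

[3] S. P. Fekete, U. Gupta, P. Keldenich, C. Scheffer and S. Shah. Worst-case optimal covering of rectangles by disks. In *36th International Symposium on Computational Geometry (SoCG 2020)*, LIPIcs 164, 42:1–42:23, 2020. Full version: arXiv:2003.08236.

[4] S. P. Fekete, U. Gupta, P. Keldenich, C. Scheffer and S. Shah. Worst-case optimal covering of triangles by disks. *Computing in Geometry and Topology*.

[5] S. P. Fekete, V. Gurunathan, K. Juneja, P. Keldenich, L. Kleist and C. Scheffer. Packing squares into a disk with optimal worst-case density. arXiv:2103.07258, 2021.

[6] A. Heppes and H. Melissen. Covering a rectangle with equal circles. *Periodica Mathematica Hungarica* 34:65–81, 1997.

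[7] J. Januszewski. Covering the unit square by squares. *Beiträge zur Algebra und Geometrie* 43(2):411–422, 2002.

[8] J. W. Moon and L. Moser. Some packing and covering theorems. *Colloquium Mathematicum* 17:103–110, 1967.
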